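\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\advance\evensidemargin-.5in
\advance\oddsidemargin-.5in
\advance\textwidth1in

\begin{document}
\title[Dimer algebras, colored strips, and toric fourfolds]{Dimer algebras, colored strips,\\ and toric fourfolds}
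\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimer algebras provide a noncommutative crepant resolution of each three-dimensional Gorenstein toric singularity, and Van den Bergh conjectured that such resolutions exist in all dimensions.
We prove the conjecture for every terminal Gorenstein toric fourfold, and for all but finitely many of the Gorenstein toric fourfolds whose polytope has a given number of lattice points.
In arbitrary dimension, we prove it for all monomial base changes of toric threefolds and for a large class of Cayley sums of polygons.
The resolutions are assembled from colored wiring diagrams, and in general involve modules of rank greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic.
A lattice polytope $\Delta$ of dimension $d-1$ determines a normal Gorenstein toric ring $R_{\Delta}$ of dimension $d$, namely the ring of the cone over $\Delta$.
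A \textit{noncommutative crepant resolution} (NCCR) of $R = R_{\Delta}$ is an algebra $\End_R(M)$, with $M$ a nonzero reflexive $R$-module, that has finite global dimension and is maximal Cohen--Macaulay over $R$ \cite{V1}.
Van den Bergh conjectured that every $R_{\Delta}$ has an NCCR \cite[Conjecture 3.7]{V2}.

For $d = 3$ the conjecture holds, and the resolutions are cancellative dimer algebras on a torus \cite{Br,IU}.
These are ghor algebras, and so they are tiled matrix rings \cite{Be}; correspondingly, $M$ is a sum of rank one modules.
Two difficulties appear when $d \geq 4$.
Ghor algebras on surfaces of higher genus have centers of larger dimension, but these centers are usually nonnoetherian \cite{BB}.
Moreover, there is a toric fourfold for which no sum of rank one modules gives an NCCR \cite[Section 10.1]{SV1}.
The conjecture is known for quasi-symmetric weights \cite{SV1}, for class groups of rank at most one \cite{V1,T,MS}, when there is a crepant orbifold resolution with fibers of dimension at most one \cite{SV2}, and for special families such as certain Hibi rings \cite{HiN,HN}.

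In this article we extend the dimer construction from one polygon to several.
Let $P_1, \ldots, P_r \subset \mathbb{R}^2$ be lattice polytopes (polygons, segments, or points) whose Minkowski sum is two-dimensional.
Set $S := k[y_1, \ldots, y_r]$ and
\begin{equation} \label{R def}
R(P_1, \ldots, P_r) := \bigoplus_{(l,j) \in \Z^2} x^l z^j \prod_{c=1}^r y_c^{h_c(l,j)} S, \ \ \ \text{ where } \ h_c(l,j) := \max_{(a,b) \in P_c} (jb - la).
\end{equation}
This is the ring $R_{\Delta}$ of the Cayley sum $\Delta$ of $P_1, \ldots, P_r$, and it has dimension $r+2$.
It is the total space of a deformation of the threefold $R(P_1 + \cdots + P_r)$ \cite{A}.
Up to isomorphism, it is unchanged if we translate any $P_c$ or change the basis of $\Z^2$.
We are guided by two questions:
\begin{itemize}
 \item \textit{What takes the place of the dimer algebra for $R(P_1, \ldots, P_r)$?}
 \item \textit{How much of the conjecture in dimension four do these rings account for?}
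\end{itemize}

We regard a segment as its own upper and lower edge.
We say $P_1, \ldots, P_r$ are \textit{separated} if none of them has a vertical edge and, whenever $v \leq v'$ are slopes of lower edges of $P_c$ and $P_{c'}$ with $c \neq c'$, there is an integer $q$ with $v \leq q \leq v'$.
Nothing is required of the slopes of the upper edges.

We prove the following.

\begin{Theorem} \label{main} (Theorems \ref{cayley} and \ref{fourfolds}.)
Each of the following rings has a noncommutative crepant resolution.
\begin{enumerate}
 \item $R(P_1, \ldots, P_r)$, whenever $P_1, \ldots, P_r$ are separated in some basis of $\Z^2$.
 \item $R(m_1P, \ldots, m_rP)$, for any lattice polygon $P$ and any $m_1, \ldots, m_r \geq 1$.
 \item Every terminal $R_{\Delta}$ of dimension four.
 \item For each $N$, all but finitely many of the rings $R_{\Delta}$ of dimension four for which $\Delta$ contains exactly $N$ lattice points.
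\end{enumerate}
\end{Theorem}

The ring in (2) is obtained from the threefold $R(P)$ by the base change $\sigma = y_1^{m_1} \cdots y_r^{m_r}$, where $\sigma \in R(P)$ is the monomial of a unit cycle of the dimer algebra.
The rings in (4) are counted up to equivalence of polytopes, and there are infinitely many of them for each $N \geq 4$ \cite{BS}.
We do not prove the full conjecture; see Remark \ref{limits}.

The proof records the upper and lower boundaries of the polygons by two wiring diagrams on a cylinder, in which the wires belonging to $P_c$ have color $c$.
The two diagrams define a tiled matrix ring over $R(P_1, \ldots, P_r)$, usually of infinite global dimension.
We enlarge this ring by inserting an algebra that we call a \textit{strip}.
A crossing of two wires of the same color contributes a vertex, as it does in a dimer quiver.
A crossing of wires of different colors must first be brought next to a partner.
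We do this by moving crossings from one diagram to the other with a tilting module, and it is this operation that produces modules of higher rank.
The sources of these ideas are described in Remarks \ref{credit1} and \ref{credit2}.

\section{Preliminaries}

Modules are left modules unless stated otherwise.
For a noetherian algebra $E$, we write $\per E$ for the category of perfect complexes.
Objects \textit{generate} the smallest thick subcategory that contains them.
For $a \in \Z$, set $a_+ := \max(a,0)$.

An $E$-$E'$-bimodule $N$ is \textit{invertible} if $N \Lot_{E'} -$ is an equivalence of derived categories.
In this case $\RHom_E(N,N) \cong E'$ and $\RHom_{E'^{\op}}(N,N) \cong E$ \cite{Ri}.
Consequently, for each $V \in \per E$,
\begin{equation} \label{bidual}
V \cong \RHom_{E'^{\op}}\left( \RHom_E(V,N), N \right).
\end{equation}

A finitely generated $E$-module $T$ is \textit{tilting} if it has projective dimension at most one, satisfies $\Ext^1_E(T,T) = 0$, and generates $\per E$.
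We will use the tilting theorem in the following form \cite{Bon,Ri}: if $T$ is tilting and $E' := \End_E(T)^{\op}$, then $T$ is an invertible $E$-$E'$-bimodule, and $E'$ has finite global dimension whenever $E$ does.

\section{Colored wiring diagrams} \label{wiring}

Fix integers $n_1, \ldots, n_r \geq 0$ with sum $n \geq 1$.
Set
$$L := k[x^{\pm 1}, y_1^{\pm 1}, \ldots, y_r^{\pm 1}], \ \ \ \ \mathbf{y} := \prod_c y_c^{n_c}, \ \ \ \ R_0 := S[x, x^{-1}\mathbf{y}] \subset L.$$
Then $R_0 \cong S[\xi, \eta]/(\xi \eta - \mathbf{y})$ is a normal Gorenstein domain of dimension $r+1$, and $L$ is its localization at the monomials.

\begin{Definition}
A \textit{word} is a map $w: \Z \to \{1, \ldots, r\}$ of period $n$ that takes the value $c$ exactly $n_c$ times in each period.
We call $h \in \Z$ a \textit{wire} of color $w(h)$.
A \textit{diagram} $\pi: w \to w'$ is a bijection $\pi: \Z \to \Z$ such that
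$$\pi(h+n) = \pi(h) + n \ \ \ \text{ and } \ \ \ w'(\pi(h)) = w(h).$$
Diagrams are composed from left to right, so $\pi \rho$ is $\pi$ followed by $\rho$.

A \textit{crossing} of $\pi$ is a pair $h < h'$ with $\pi(h) > \pi(h')$, taken modulo translation by $n$.
It is \textit{monochrome} if $w(h) = w(h')$, and \textit{mixed} otherwise.
The \textit{length} $\ell(\pi)$ is the number of crossings.
A product $\pi \rho$ is \textit{reduced} if $\ell(\pi \rho) = \ell(\pi) + \ell(\rho)$, that is, if no two wires cross twice.
\end{Definition}

We recall the standard facts about affine permutations.
The diagrams of length zero are the translations of $\Z$; if $n = 1$ there are no others.
If $n \geq 2$, then the \textit{simple} diagram $s_g$ exchanges $g-1+ln$ and $g+ln$ for all $l \in \Z$.
Multiplying by a simple diagram on either side changes the length by $\pm 1$, and $\pi s_g$ is reduced if and only if $\pi^{-1}(g-1) < \pi^{-1}(g)$.
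Each diagram of positive length is a reduced product $\pi s$ with $s$ simple.

\begin{Notation}
We identify $M_n(L)$ with the ring of $\Z \times \Z$ matrices $(m_{ij})$ over $k[y_1^{\pm 1}, \ldots, y_r^{\pm 1}]$ that have finitely many nonzero entries in each row and satisfy $m_{i+n,j+n} = m_{ij}$.
For $0 \leq i,j < n$, the $ij$-th entry of the corresponding $n \times n$ matrix is $\sum_l m_{i,j+ln}x^l$.
Denote by $\varepsilon_j$ the diagonal matrix unit of $j \bmod n$.

For a diagram $\pi: w \to w'$, let $N(\pi) \subset M_n(L)$ consist of the matrices whose $ij$-th entry lies in
\begin{equation} \label{N def}
N(\pi)_{ij} := S \prod_{h < i, \ \pi(h) \geq j} y_{w(h)}.
\end{equation}
Set $\Lambda_w := N(\id_w)$.
Finally, let $\kappa(\pi) \in \Z^r$ have $c$-th component
$$\kappa_c(\pi) := \# \{ h < 0 \ | \ \pi(h) \geq 0, \ w(h) = c \} - \# \{ h \geq 0 \ | \ \pi(h) < 0, \ w(h) = c \}.$$
This is the net number of wires of color $c$ carried past the origin, so $\kappa(\pi \rho) = \kappa(\pi) + \kappa(\rho)$.
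\end{Notation}

\begin{Lemma} \label{basic} \
\begin{enumerate}
 \item $N(\pi)N(\rho) \subseteq N(\pi \rho)$.
 In particular, $\Lambda_w$ is an $R_0$-algebra, and $N(\pi)$ is a $\Lambda_w$-$\Lambda_{w'}$-bimodule for $\pi: w \to w'$.
 \item If $\theta: w \to w$ satisfies $\kappa(\theta) = 0$, then $N(\theta) \subseteq \Lambda_w$.
 If in addition $\theta$ has no monochrome crossings, then $\theta = \id_w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose $h < i$ and $\rho(\pi(h)) \geq l$, and let $j \in \Z$.
If $\pi(h) \geq j$, then $h$ contributes to $N(\pi)_{ij}$, and otherwise $\pi(h)$ contributes to $N(\rho)_{jl}$.

(2) Count only wires of color $c$, and let $\nu(i)$ be the signed number of them between $0$ and $i$: the number in $[0,i)$ if $i \geq 0$, and minus the number in $[i,0)$ otherwise.
Changing $i$ or $j$ one step at a time gives
$$\# \{ h < i \ | \ \theta(h) \geq j \} - \# \{ h \geq i \ | \ \theta(h) < j \} = \kappa_c(\theta) + \nu(i) - \nu(j).$$
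The first term is thus at least $(\nu(i) - \nu(j))_+$, which is the exponent of $y_c$ in $(\Lambda_w)_{ij}$.
If $\theta$ has no monochrome crossings, then it shifts the wires of color $c$ by $\kappa_c(\theta) = 0$ places.
\end{proof}

\begin{Lemma} \label{simple}
Let $s = s_g: w' \to w''$ be simple, and let $c,c'$ be the colors of its crossing.
\begin{enumerate}
 \item If $\pi s$ is reduced, then multiplication gives an isomorphism $N(\pi) \Lot_{\Lambda_{w'}} N(s) \cong N(\pi s)$.
 \item If $c = c'$, then $N(s)$ is an ideal of $\Lambda_{w''}$, and the quotient is $S/(y_c)$.
 If $c \neq c'$, then multiplication identifies $N(s^{-1}) \Lot_{\Lambda_{w'}} N(s)$ with an ideal of $\Lambda_{w''}$, and the quotient is $S/(y_c,y_{c'})$.
 In both cases the quotient is concentrated in the entry $(g,g)$.
 \item $N(s)$ is a tilting $\Lambda_{w'}$-module, and $\End_{\Lambda_{w'}}(N(s))^{\op} = \Lambda_{w''}$.
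\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\pi: w \to w'$ be any diagram, and set $t := y_{w'(g-1)}$.
We have $N(\pi s) \varepsilon_j = N(\pi)\varepsilon_j$ for $j \not\equiv g$.
For the remaining column, consider the complex whose $i$-th row is
\begin{equation} \label{koszul}
0 \to N(\pi)_{i,g} \xrightarrow{(t,1)} N(\pi)_{i,g-1} \oplus N(\pi)_{i,g+1} \xrightarrow{(1,-t)} N(\pi s)_{i,g} \to 0.
\end{equation}
Set $a := \pi^{-1}(g-1)$ and $b := \pi^{-1}(g)$.
Let $\alpha := y_{w(a)} = t$ if $a < i$, and $\alpha := 1$ otherwise.
Let $\beta := y_{w(b)}$ if $b < i$, and $\beta := 1$ otherwise.
If $\mu$ is the monomial generator of $N(\pi)_{i,g+1}$, then
$$N(\pi)_{i,g} = \mu \beta S, \ \ \ \ N(\pi)_{i,g-1} = \mu \alpha \beta S, \ \ \ \ N(\pi s)_{i,g} = \mu \alpha S.$$
With respect to these generators, (\ref{koszul}) is the Koszul complex of the pair $t/\alpha, \beta$.
It is thus exact unless $b < i \leq a$.
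In particular, all rows are exact if $\pi s$ is reduced.

Taking $\pi = \id$ gives a projective resolution
\begin{equation} \label{res}
0 \to \Lambda_{w'} \varepsilon_g \to \Lambda_{w'} \varepsilon_{g-1} \oplus \Lambda_{w'} \varepsilon_{g+1} \to N(s) \varepsilon_g \to 0.
\end{equation}
Tensoring (\ref{res}) with $N(\pi)$ and composing with multiplication returns (\ref{koszul}).
This proves Claim (1).

(2) If $c = c'$, then $w' = w''$, and by (\ref{N def}) the only entries in which $N(s)$ and $\Lambda_{w''}$ differ are $N(s)_{gg} = y_cS$ and its translates.
If $c \neq c'$, take $\pi = s^{-1}$ above.
Then $a = g$ and $b = g-1$, so only the row $i = g$ fails to be exact.
This row is the Koszul complex of the regular sequence $y_c, y_{c'}$.

(3) By (\ref{res}), $N(s)$ has projective dimension at most one and generates $\per \Lambda_{w'}$.
We must show that $\RHom(N(s)\varepsilon_i, N(s)) \cong \varepsilon_i \Lambda_{w''}$ for each $i$.
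This is clear if $i \not\equiv g$, since then $N(s)\varepsilon_i = \Lambda_{w'}\varepsilon_i$ and $\varepsilon_i N(s) = \varepsilon_i \Lambda_{w''}$.
For $i = g$, it follows from (\ref{res}) that the left side is the sum over $j \in \Z$ of the complexes
$$N(s)_{g-1,j} \oplus N(s)_{g+1,j} \xrightarrow{(t,1)} N(s)_{g,j}.$$
Let $\alpha := t$ if $j \leq g$, and $\alpha := 1$ otherwise.
Let $\beta := y_{w'(g)}$ if $j < g$, and $\beta := 1$ otherwise.
The three terms are generated by $\mu$, $\mu \alpha \beta$, $\mu \alpha$ for some monomial $\mu$, and in these generators the map is $(t/\alpha, \beta)$.
One of its components is $1$.
Thus the map is surjective, and its kernel projects isomorphically onto $\mu \beta S = (\Lambda_{w''})_{gj}$.
\end{proof}

\begin{Proposition} \label{wiring prop} \
\begin{enumerate}
 \item Each $N(\pi)$ is an invertible bimodule, finitely generated over $R_0$.
 If $\pi \rho$ is reduced, then multiplication gives an isomorphism $N(\pi) \Lot N(\rho) \cong N(\pi \rho)$.
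 \item $\Lambda_w$ has finite global dimension.
 \item The form $(a,b) \mapsto \tr(ab)$ induces a bimodule isomorphism $\Lambda_w \cong \RHom_{R_0}(\Lambda_w,R_0)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(3) Let $0 \leq j < i < n$, and set $f := y_{w(j)} \cdots y_{w(i-1)}$ and $f' := \mathbf{y}/f$.
As an $n \times n$ matrix ring, $\Lambda_w$ has diagonal entries $R_0$, $ij$-th entry $(x,f)R_0$, and $ji$-th entry $x^{-1}(x,f')R_0$.
These fractional ideals are maximal Cohen--Macaulay, since they come from matrix factorizations of $\xi \eta - ff'$.
Their product $(x,x^{-1}\mathbf{y},f,f')$ has height at least two, so they are dual to each other.

(1) If $\tau$ is a translation, then $N(\pi \tau)$ is $N(\pi)$ times an invertible shift matrix.
The claim now follows from Lemmas \ref{simple}.1 and \ref{simple}.3, by induction on length.

(2) If $n = 1$, then $\Lambda_w = R_0$ is a polynomial ring.
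Suppose $n \geq 2$.
Give each $y_c$ degree $2$, and add $j-i$ to the degree in the entry $(i,j)$.
Then $\Lambda_w$ is nonnegatively graded with degree zero part $k^n$, so it suffices to show that each of the $n$ graded simple modules has finite projective dimension.
The $g$-th simple is a module over the quotient in Lemma \ref{simple}.2.
This quotient is a polynomial ring, and it is perfect over $\Lambda_w$ by Claim (1).
\end{proof}

\begin{Remark} \label{credit1}
The material in this section is an explicit form of known constructions.
The algebras $\Lambda_w$ are the familiar NCCRs of $\xi \eta = \mathbf{y}$, and in dimension three the mixed simple diagrams give their mutations; see \cite{IW}.
For one color, $\Lambda_w$ is a preprojective algebra of affine type $A$, and the $N(\pi)$ are, up to twists, the tilting ideals of \cite{IR,BIRS}.
Cylindrical diagram algebras and bimodules of this kind are studied in much greater generality in \cite{W}.
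\end{Remark}

\section{Strip structure} \label{strips}

Grade $M_m(L)$ by $\Z^{r+1}$, with the constant matrices in degree zero.
By an \textit{order} we mean a graded $R_0$-subalgebra $E \subset M_m(L)$, finitely generated as an $R_0$-module, such that $LE = M_m(L)$.
We call a complex \textit{torsion-free} if its cohomology is a torsion-free $R_0$-module concentrated in degree zero.
If a derived tensor product of modules of matrices is torsion-free, then it embeds in its localization over $L$, and we identify it with the span of the matrix products.

\begin{Definition} \label{strip def}
Let $\pi: w \to w'$ and $\rho: w' \to w$ be diagrams.
A \textit{strip of type $(\pi,\rho)$} is an order $E$ of finite global dimension, together with orthogonal idempotents $e_0,e_1 \in E$, each a sum of $n$ diagonal matrix units, satisfying the following.
\begin{itemize}
 \item[(S1)] As sets of $n \times n$ matrices,
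$$e_0Ee_0 = \Lambda_w, \ \ \ e_0Ee_1 = N(\pi), \ \ \ e_1Ee_0 = N(\rho), \ \ \ e_1Ee_1 = \Lambda_{w'}.$$
 \item[(S2)] There is a sequence $Ee_0 = W_0, W_1, \ldots, W_p = Ee_1$ that generates $\per E$, such that for all $i \leq j$ the natural maps
\begin{align*}
\RHom_E(W_i,W_j) & \to \RHom_{\Lambda_w}(e_0W_i,e_0W_j),\\
\RHom_E(W_j,W_i) & \to \RHom_{\Lambda_{w'}}(e_1W_j,e_1W_i)
\end{align*}
are isomorphisms.
\end{itemize}
\end{Definition}

Exchanging $e_0$ and $e_1$ and reversing the sequence gives a strip of type $(\rho,\pi)$.
We will refer to this as \textit{symmetry}.
By (S2) with $j = p$, for all $X \in \per E$ and all $Y$ in the subcategory generated by $Ee_1$, we have
\begin{equation} \label{end}
\RHom_E(X,Y) \cong \RHom_{\Lambda_w}(e_0X,e_0Y).
\end{equation}

\begin{Lemma} \label{tf}
Let $E$ be a strip of type $(\pi,\rho)$.
\begin{enumerate}
 \item Let $Z$ be a $\Lambda_{w'}$-module for which $N(\pi) \Lot Z$ is torsion-free.
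 Then $Ee_1 \Lot_{\Lambda_{w'}} Z$ is torsion-free, and isomorphic to $\Hom_{\Lambda_w}(e_0E, N(\pi) \otimes Z)$.
 \item Let $Z$ be a right $\Lambda_w$-module for which $Z \Lot N(\pi)$ is torsion-free.
 Then $Z \Lot_{\Lambda_w} e_0E$ is torsion-free.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{end}) we have $Ee_1 \cong \RHom_{\Lambda_w}(e_0E,N(\pi))$.
Therefore $e_0E \cong \RHom_{\Lambda_{w'}^{\op}}(Ee_1,N(\pi))$ by (\ref{bidual}).
The modules $e_0E$ and $Ee_1$ are perfect over $\Lambda_w$ and $\Lambda_{w'}^{\op}$, by Proposition \ref{wiring prop}.2.
Thus, in the respective cases,
$$Ee_1 \Lot Z \cong \RHom(e_0E, N(\pi) \Lot Z) \ \ \ \text{ and } \ \ \ Z \Lot e_0E \cong \RHom(Ee_1, Z \Lot N(\pi)).$$
The left sides have no cohomology in positive degrees.
The right sides have none in negative degrees, and their zeroth cohomology is torsion-free.
\end{proof}

The next three lemmas construct strips.

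\begin{Lemma} \label{elementary}
There are strips of the following types:
\begin{enumerate}
 \item $(\tau,\tau^{-1})$, for $\tau$ a translation;
 \item $(\id,s)$, for $s$ simple and monochrome;
 \item $(s^{-1},s)$, for $s$ simple and mixed.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(\pi,\rho)$ be one of these pairs, and set
$$E := \left[ \begin{matrix} \Lambda_w & N(\pi) \\ N(\rho) & \Lambda_{w'} \end{matrix} \right].$$
This is an order by Lemma \ref{basic}.
The sequence $Ee_0, Ee_1$ satisfies (S2) since $N(\pi)$ and $N(\rho)$ are invertible.

In each case $N(\pi) \Lot N(\rho)$ is an ideal of $\Lambda_w$, and the quotient $B$ is zero or a polynomial ring, by Lemma \ref{simple}.2.
Thus $B = E/Ee_1E$ is the cone of $Ee_1 \Lot_{\Lambda_{w'}} N(\rho) \to Ee_0$, and so it is perfect over $E$.
Hence the $B$-modules have bounded projective dimension over $E$.
For any $E$-module $Y$, the complex $Ee_1 \Lot_{\Lambda_{w'}} e_1Y$ is represented by projectives in a bounded range of degrees, by Proposition \ref{wiring prop}.2.
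The cone of its map to $Y$ is annihilated by $e_1$, so its cohomology consists of $B$-modules.
Therefore $E$ has finite global dimension.
\end{proof}

\begin{Lemma} \label{concat}
Let $E$ be a strip of type $(\pi,\rho)$, and $E'$ a strip of type $(\pi',\rho')$, where $\pi: w \to w'$ and $\pi': w' \to w''$.
Suppose $\pi \pi'$ and $\rho' \rho$ are reduced.
Then
$$F = E * E' := \left[ \begin{matrix} E & Ee_1 \cdot e'_0E' \\ E'e'_0 \cdot e_1E & E' \end{matrix} \right],$$
with the idempotents $e_0$ and $e'_1$, is a strip of type $(\pi \pi', \rho' \rho)$.
Furthermore, its off-diagonal blocks are the derived tensor products $Ee_1 \Lot_{\Lambda_{w'}} e'_0E'$ and $E'e'_0 \Lot_{\Lambda_{w'}} e_1E$.
\end{Lemma}

\begin{proof}
(i) By Proposition \ref{wiring prop}.1, $N(\pi) \Lot N(\pi') \cong N(\pi \pi')$ is torsion-free.
Thus so is $N(\pi) \Lot e'_0E'$, by Lemma \ref{tf}.2, and then so is $Ee_1 \Lot e'_0E'$, by Lemma \ref{tf}.1.
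The other block is treated by symmetry.
Since $e_1Ee_1 = \Lambda_{w'} = e'_0E'e'_0$, the set $F$ is an order, and $Fe_1 \cong Fe'_0$.
It satisfies (S1) by Proposition \ref{wiring prop}.1.
Denote by $f,f' \in F$ the identity elements of $E,E'$.

(ii) We claim that $F$ has finite global dimension.
Let $Y$ be an $F$-module, and let $Y'$ be the cone of $Ff \Lot_E fY \to Y$.
Then $fY' = 0$, and so $e'_0Y' \cong e_1Y' = 0$.
By (i),
$$fFf' \Lot_{E'} f'Y' \cong Ee_1 \Lot e'_0Y' = 0.$$
Hence the map $Ff' \Lot_{E'} f'Y' \to Y'$ becomes an isomorphism after multiplying by $f$ or by $f'$, and so it is an isomorphism.
Therefore $Y$ has projective dimension at most $\operatorname{gldim}E + \operatorname{gldim}E' + 1$.

(iii) Embed $\per E$ and $\per E'$ in $\per F$ by induction.
We claim that the sequence for $E$, followed by the sequence for $E'$, satisfies (S2).
It generates $\per F$.
On $\per E$, multiplication by $e_0$ is unchanged.
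By (i), multiplication by $e'_1$ is multiplication by $e_1$ followed by the equivalence $N(\rho') \Lot -$.
Thus (S2) holds for two terms from $\per E$, and by symmetry for two terms from $\per E'$.

Now let $X \in \per E$ and $Y \in \per E'$, and set $Z := fFf' \Lot_{E'} Y \cong Ee_1 \Lot e'_0Y$.
Then
$$\RHom_F(X,Y) \stackrel{\textsc{(i)}}{\cong} \RHom_E(X,Z) \stackrel{\textsc{(ii)}}{\cong} \RHom_{\Lambda_w}(e_0X,e_0Z).$$
Here (\textsc{i}) is adjunction, and (\textsc{ii}) is (\ref{end}).
The composite is the first map in (S2).
The second map, defined on $\RHom_F(Y,X)$, is an isomorphism by symmetry.
\end{proof}

\begin{Lemma} \label{rotate}
Let $\pi: w \to w'$ and $\rho: w' \to w''$ be diagrams, and let $s: w'' \to w$ be simple.
Suppose $s \pi$ and $\rho s$ are reduced.
If there is a strip of type $(s\pi, \rho)$, then there is a strip of type $(\pi, \rho s)$.
\end{Lemma}

\begin{proof}
Let $E \subset M_m(L)$ be a strip of type $(s \pi, \rho)$, and set
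$$T_0 := Ee_0 \Lot_{\Lambda_{w''}} N(s), \ \ \ \ T_1 := Ee_1.$$
Since $N(\rho) \Lot N(s) \cong N(\rho s)$, the complex $T_0$ is torsion-free, by Lemma \ref{tf}.1 and symmetry.
So it is a module of $m \times n$ matrices, and it has projective dimension at most one by Lemma \ref{simple}.3.
For any $X \in \per E$, adjunction gives
\begin{equation} \label{adj}
\RHom_E(T_0,X) \cong \RHom_{\Lambda_{w''}}(N(s),e_0X).
\end{equation}
It follows from Proposition \ref{wiring prop}.1 that
\begin{equation} \label{corner}
\RHom_E(T_0,T_0) \cong \Lambda_w, \ \ \ \RHom_E(T_0,T_1) \cong N(\pi), \ \ \ \RHom_E(T_1,T_0) \cong N(\rho s),
\end{equation}
where the matrices act by right multiplication.

We complete $T_0 \oplus T_1$ to a tilting module as in \cite{Bon}.
A finite set of homogeneous generators of $\Ext^1_E(T_0,E)$ defines a graded extension
$$0 \to E \to T_2 \to T_0^{\oplus q} \to 0,$$
in which the copies of $T_0$ may be shifted in degree.
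Then $T_2$ is torsion-free and has projective dimension at most one.
The connecting map onto $\Ext^1(T_0,E)$ is surjective and $\Ext^1(T_0,T_0) = 0$, so $\Ext^1(T_0,T_2) = 0$.
Set $T := T_0 \oplus T_1 \oplus T_2$.
By (\ref{corner}) we have $\Ext^1(T_0,T) = 0$, and hence also $\Ext^1(T_2,T) = 0$.
Since $T$ generates $E$, it is tilting.

Thus $E' := \End_E(T)^{\op}$ has finite global dimension.
Graded $L$-modules are free, so $L \otimes T_2$ is a graded module of $m \times m'$ matrices over $L$, for some $m'$.
This realizes $E'$ as an order in $M_{2n+m'}(L)$.
Let $e'_0,e'_1 \in E'$ be the projections onto $T_0,T_1$.
Then (S1) follows from (\ref{corner}).

It remains to check (S2).
The modules $T_0$ and $Ee_0$ generate the same subcategory, so the isomorphisms in (S2) for $E$ persist if $W_0$ is replaced by $T_0$.
Apply the equivalence $\RHom_E(T,-): \per E \to \per E'$ to the resulting sequence.
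Under this equivalence, multiplication by $e'_1$ corresponds to multiplication by $e_1$.
By (\ref{adj}), multiplication by $e'_0$ corresponds to multiplication by $e_0$ followed by an equivalence.
Therefore the new sequence satisfies (S2).
\end{proof}

\begin{Theorem} \label{exist}
Let $\pi: w \to w'$ and $\rho: w' \to w$ be diagrams such that $\kappa(\pi) + \kappa(\rho) = 0$.
Then there is a strip of type $(\pi,\rho)$.
\end{Theorem}

\begin{proof}
Let $\mu$ be the total number of monochrome crossings of $\pi$ and $\rho$.
By symmetry we may assume that if $\mu > 0$, then $\rho$ has a monochrome crossing.
We argue by induction on $\mu$ and, for fixed $\mu$ and under this assumption, on $\ell(\rho)$.

Suppose $\ell(\rho) = 0$.
Then $\mu = 0$, and so $\pi \rho = \id$ by Lemma \ref{basic}.2.
The strip exists by Lemma \ref{elementary}.1.

Otherwise write $\rho = \rho's$ as a reduced product with $s$ simple.
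There are three cases.
In each, the new pair of diagrams again satisfies the hypothesis on $\kappa$.

(i) Suppose $s$ is monochrome.
Then $\kappa(s) = 0$, and $(\pi,\rho')$ has fewer monochrome crossings.
Concatenate a strip of type $(\id,s)$ with one of type $(\pi,\rho')$, using Lemmas \ref{elementary}.2 and \ref{concat}.

(ii) Suppose $s$ is mixed and $\ell(s \pi) = \ell(\pi) - 1$.
Then $\pi = s^{-1}\pi'$ is a reduced product, where $\pi' := s \pi$.
The pair $(\pi',\rho')$ has the same $\mu$, while $\rho'$ is shorter than $\rho$ and has as many monochrome crossings.
Concatenate a strip of type $(s^{-1},s)$ with one of type $(\pi',\rho')$, using Lemmas \ref{elementary}.3 and \ref{concat}.

(iii) Suppose $s$ is mixed and $s \pi$ is reduced.
As in (ii), the induction hypothesis gives a strip of type $(s\pi, \rho')$.
Now apply Lemma \ref{rotate}.
\end{proof}

The following duality is the reason for condition (S2).
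It will imply that our algebras are Cohen--Macaulay.

\begin{Proposition} \label{duality}
Let $E$ be a strip, and let $Y$ be a finite-dimensional $E$-module such that $e_0Y = e_1Y = 0$.
Then $\Ext^i_E(Y,E) = 0$ for $i \neq r+2$.
\end{Proposition}

\begin{proof}
Set $D := \Hom_{R_0}(-,I)$, where $I$ is a finite injective resolution of $R_0$.
We work in the derived category of $E$-$E$-bimodules over $k$.
For $a = 0,1$, set
$$\Lambda_a := e_aEe_a \ \ \ \text{ and } \ \ \ E^a := \RHom_{\Lambda_a}(e_aE,e_aE),$$
and let $u_a: E \to E^a$ be the natural map.

(i) We first construct maps $t_a: E^a \to DE$.
By Proposition \ref{wiring prop}.3,
$$\RHom_{\Lambda_a}(e_aE,\Lambda_a) \cong \RHom_{\Lambda_a}(e_aE,D\Lambda_a) \cong D(e_aE) = (DE)e_a.$$
Since $e_aE$ is perfect over $\Lambda_a$, it follows that $E^a \cong (DE)e_a \Lot_{\Lambda_a} e_aE$.
Let $t_a$ be the multiplication map.

For $X,X' \in \per E$, apply the functor $\RHom_E(X, - \Lot_E X')$.
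Then $u_a$ becomes the natural map
\begin{equation} \label{ua}
\RHom_E(X,X') \to \RHom_{\Lambda_a}(e_aX,e_aX').
\end{equation}
The map $t_a$ is obtained by tensoring $DE$ with the counit $Ee_a \Lot e_aE \to E$, and $\RHom_E(X, DE \Lot_E X') \cong D\RHom_E(X',X)$.
Thus $t_a$ becomes isomorphic to the $D$-dual of the natural map
\begin{equation} \label{ta}
\RHom_E(X',X) \to \RHom_{\Lambda_a}(e_aX',e_aX).
\end{equation}

(ii) We claim that $t_0u_0 = t_1u_1$.
The complex $DE$ has no cohomology in negative degrees.
So a bimodule map $E \to DE$ is determined by the image of $1$ in $\Hom_{R_0}(E,R_0)$, and this image may be computed over $L$.
Choose $m \times n$ matrices $p_i$ and $n \times m$ matrices $q_i$ over $L$ with $\sum_i p_iq_i = 1$.
For both values of $a$, the image of $1$ is the functional
$$b \mapsto \sum_i \tr(q_ibp_i) = \tr(b).$$
This proves the claim.

(iii) Let $C$ be the cone of $(u_0,u_1): E \to E^0 \oplus E^1$.
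By (ii), the map $(t_0,-t_1)$ factors through a map $\gamma: C \to DE$.
We claim that $\gamma$ is an isomorphism.
The $W_i$ generate $\per E$, so it suffices to check this after applying $\RHom_E(W_i, - \Lot_E W_j)$, for all $i,j$.

Suppose $i \leq j$.
By (S2) and (\ref{ua}), $u_0$ becomes an isomorphism, and hence so does $E^1 \to C$.
The composite $E^1 \to C \to DE$ is $-t_1$, which becomes an isomorphism by (S2) and (\ref{ta}).
Thus so does $\gamma$.
The case $i \geq j$ follows by symmetry.

(iv) We now have a triangle $E \to E^0 \oplus E^1 \to DE \to E[1]$.
Furthermore,
$$\RHom_E(Y,E^a) \cong \RHom_{\Lambda_a}(e_aY,e_aE) = 0.$$
Therefore $\RHom_E(Y,E) \cong \RHom_E(Y,DE)[-1] \cong (DY)[-1]$.
But $DY$ is concentrated in degree $r+1$, since $Y$ has finite length and $R_0$ is Gorenstein of dimension $r+1$.
\end{proof}

\begin{Remark} \label{credit2}
For one color, concatenating the strips of Lemma \ref{elementary}.2 is an algebraic version of Fock and Marshakov's construction of dimer models from words in an affine Weyl group \cite{FM}, and parallels the construction of cluster tilting objects from reduced words in \cite{BIRS}.
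Universal extensions were used to build NCCRs in \cite{V1,SV2}.
The triangle in Proposition \ref{duality} is modeled on relative Calabi--Yau structures \cite{BD}.
The idea of rotating a braid word until a double letter can be removed was suggested by the calculus of weaves \cite{CGGS}, and the straight diagrams below are modeled on the straight elements of \cite{HeN}.
None of the results of these articles is needed for the proofs in this section.
\end{Remark}

\section{Proof of main theorem}

\subsection{Cayley sums}

In this subsection, $P_1, \ldots, P_r$ have no vertical edges, and $R := R(P_1, \ldots, P_r)$.
Translate each $P_c$ so that its leftmost vertex is the origin, and let $n_c$ be its horizontal width.
Then $R_0$ is the part of $R$ of degree zero in $z$.
Write each edge $e$ as a vector $(a_e,b_e)$ with $a_e > 0$.
By convexity, for $j \geq 0$ we have
\begin{equation} \label{h}
h_c(l,j) = \sum_{e \text{ upper}} (jb_e - la_e)_+ \ \ \ \text{ and } \ \ \ h_c(l,-j) = \sum_{e \text{ lower}} (-jb_e - la_e)_+,
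\end{equation}
where the sums run over edges of $P_c$.

\begin{Definition}
A diagram $\pi: w \to w$ is \textit{straight} if for all $h \neq h'$, the sign of $\pi^j(h) - \pi^j(h')$ changes at most once as $j$ runs through $\Z$.
In this case each product $\pi^i \pi^j$, with $i,j \geq 0$, is reduced.

An \textit{upper diagram} is a straight diagram $\pi: w \to w$, together with a partition of the wires of each color $c$ into $n$-periodic subsets $G_e$, indexed by the upper edges $e$ of $P_c$.
We require that $G_e$ has $a_e$ elements in each period, and that $\pi$ shifts the ordered set $G_e$ by $b_e$ places.
A \textit{lower diagram} is defined in the same way, with lower edges, and with $-b_e$ in place of $b_e$.
\end{Definition}

\begin{Lemma} \label{word}
Suppose (i) $P_1, \ldots, P_r$ are separated, or (ii) $P_c = m_cP$ for a lattice polygon $P$.
Then there is a word $w$ that carries both an upper diagram and a lower diagram.
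\end{Lemma}

\begin{proof}
An upper diagram always exists on some word.
Indeed, choose real numbers $\theta_e$ for the upper edges so that the sets $\theta_e + \frac{1}{a_e}\Z$ are pairwise disjoint.
Enumerate their union by $\Z$, in increasing order, and give each point the color of its polygon.
Let $\pi$ translate the $e$-th set by $b_e/a_e$.
The points move with constant velocities, so $\pi$ is straight.
Similarly, a lower diagram exists on some word.

(i) Let $w$ be a word that carries an upper diagram.
For each $c$, construct a lower diagram for $P_c$ alone, and transport it to the wires of color $c$ in $w$ by an order preserving bijection.
This defines a diagram $\rho: w \to w$ in which two wires of the same color cross at most once under iteration.

Consider wires $h \in G_e$ and $h' \in G_{e'}$ of different colors.
After exchanging them if necessary, there is an integer $q$ such that
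$$b_e/a_e \leq q \leq b_{e'}/a_{e'}.$$
A shift of $G_e$ by $-qa_e$ places is translation by $-qn$.
Thus $\rho$ increases each element of $G_e$ by at least $-qn$, and each element of $G_{e'}$ by at most $-qn$.
Hence $\rho^j(h) - \rho^j(h')$ is monotone in $j$, and so $\rho$ is straight.

(ii) With one color there is only one word, and so it carries an upper diagram $\pi_0$ and a lower diagram $\rho_0$ for $P$.
Replace each wire by a block of consecutive wires, consisting of $m_1$ wires of color $1$, then $m_2$ wires of color $2$, and so on.
Let $\pi$ and $\rho$ permute the blocks as $\pi_0$ and $\rho_0$ do, preserving the order within each block.
These are the required diagrams.
\end{proof}

\begin{Proposition} \label{closing}
If some word carries both an upper diagram $\pi$ and a lower diagram $\rho$, then $R$ has an NCCR.
\end{Proposition}

\begin{proof}
We have $\kappa_c(\pi) = \sum_{\text{upper}} b_e$ and $\kappa_c(\rho) = -\sum_{\text{lower}} b_e$.
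The two sums are equal since $P_c$ has no vertical edges.
Thus there is a strip $E \subset M_m(L)$ of type $(\pi,\rho)$, by Theorem \ref{exist}.
Set $A_0 := E$ and, for $j \geq 1$,
$$A_j := Ee_1 \cdot N(\pi^{j-1}) \cdot e_0E, \ \ \ \ \ A_{-j} := Ee_0 \cdot N(\rho^{j-1}) \cdot e_1E.$$
The diagrams $\pi$ and $\rho$ are straight.
So by Lemma \ref{concat}, each concatenation $E * \cdots * E$ is a strip, and its $ij$-th block is $A_{j-i}$.
In particular,
$$A := \bigoplus_{j \in \Z} A_jz^j \subset M_m(L[z^{\pm 1}])$$
is a $\Z^{r+2}$-graded algebra.
We will show that $A$ is an NCCR of $R$.

(i) We first compute the tiled matrix ring
$$\Gamma := e_0Ae_0 = \bigoplus_{j \geq 0} N(\pi^j)z^j \oplus \bigoplus_{j > 0} N(\rho^j)z^{-j}.$$
Let $0 \leq i,i' < n$ and $j \geq 0$.
Let $\nu_e(i)$ be the number of elements of $G_e$ in $[0,i)$, and set $\delta_e := \nu_e(i) - \nu_e(i')$, so that $|\delta_e| \leq a_e$.
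Counting the wires in (\ref{N def}) that lie in each $G_e$, we find that the exponent of $y_c$ in the generator of $N(\pi^j)_{i,i'+ln}$ is
\begin{equation} \label{exponent}
\sum_{e} (jb_e - la_e + \delta_e)_+,
\end{equation}
summed over the upper edges of $P_c$.
The same holds for $\rho$, with lower edges and $-b_e$.
Comparing with (\ref{h}), each diagonal entry of $\Gamma$ equals $R$, and $\mathbf{y}\Gamma \subseteq M_n(R)$.

(ii) We claim that $A$ contains the scalar matrices $R$, and is a finitely generated $R$-module.

For $j \geq 1$, the module $N(\pi^j) \Lot e_0E$ is torsion-free, as is $N(\pi^{j-1}) \Lot e_0E$, by Lemma \ref{tf}.2.
So by Lemma \ref{tf}.1,
$$A_j = \left\{ b \in M_m(L) \ | \ e_0E \cdot b \subseteq N(\pi^j) \cdot e_0E \right\}.$$
If $\phi z^j \in R$ with $\phi \in L$, then the scalar matrix $\phi$ lies in $N(\pi^j)$ by (i), and hence in $A_j$.
Negative $j$ are treated by symmetry.
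Thus $R \subseteq A$.

Choose a monomial $\mu \in R_0$ with $\mu E \subseteq M_m(R_0)$.
By (i),
$$\mu^2 \mathbf{y} A \subseteq z^{-1}M_m(R) + M_m(R) + zM_m(R).$$
The claim follows since $R$ is noetherian.

(iii) Let $Y$ be a finite-dimensional $A$-module that is graded by the degree in $z$.
We claim that $Y$ has finite projective dimension, and that $\Ext^i_A(Y,A) = 0$ for $i \neq r+2$.

View $z$-graded $A$-modules as modules over the $\Z \times \Z$ block matrix ring $\mathbb{A} := (A_{j-i})$, with diagonal idempotents $f_j$.
The columns $\mathbb{A}f_j$ are the degree shifts of $A$.
Choose $a < b$ so that $f_jY = 0$ unless $a < j < b$, and set $f := f_a + \cdots + f_b$.
Then $F := f\mathbb{A}f$ is a concatenation of copies of $E$.
So it is a strip, and its two idempotents annihilate $Y$.

If $i \notin [a,b]$, then by Lemma \ref{concat} the right $F$-module $f_i\mathbb{A}f$ has the form $Z \Lot_{\Lambda_w} eF$, where $e$ is one of these two idempotents.
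Whence $f_i \mathbb{A}f \Lot_F Y = 0$, and so
$$\mathbb{A}f \Lot_F Y \cong Y.$$
A finite projective resolution of $Y$ over $F$ therefore induces one over $A$.
Moreover, for $j \in [a,b]$ we have $\Ext^i_{\mathbb{A}}(Y,\mathbb{A}f_j) \cong \Ext^i_F(Y,Ff_j)$, which vanishes for $i \neq r+2$ by Proposition \ref{duality}.
The interval may be taken to contain any given $j$, and the claim follows.

(iv) We claim that $A$ is maximal Cohen--Macaulay and has finite global dimension.

Let $\mathfrak{m} \subset R$ be the ideal generated by the nonconstant monomials.
Coarsen the $\Z^{r+2}$-grading to a $\Z$-grading in which these monomials have positive degree.
If $\phi_1, \ldots, \phi_p \in \mathfrak{m}$ is a maximal $A$-regular sequence, then
$$\Ext^p_A(A/\mathfrak{m}A,A) \cong \Hom_A(A/\mathfrak{m}A, A/(\phi_1, \ldots, \phi_p)A) \neq 0.$$
Thus $p = r+2 = \dim R$, by (iii).
Since $A$ is a graded $R$-module, it is maximal Cohen--Macaulay at every prime.

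Let $J \subset A$ be the preimage of the radical of $A/\mathfrak{m}A$.
It is a graded ideal, and so $A/J$ has finite projective dimension by (iii).
Hence the minimal resolutions of finitely generated graded right $A$-modules have bounded length.
The global dimension of a $\Z$-graded ring exceeds its graded global dimension by at most one \cite[A.II.8]{NO}, and the claim follows.

(v) Set $\varepsilon := \varepsilon_0 \in \Gamma$, so that $\varepsilon A \varepsilon = R$.
We claim that $A\varepsilon A$ and $A$ agree at each prime of $R$ of height at most one.

The module $A/A\varepsilon A$ is $\Z^{r+2}$-graded, and vanishes after inverting the monomials.
So it suffices to consider a toric prime $\mathfrak{p}$ of height one.
Such a prime corresponds to a vertex $(a,b)$ of some $P_c$, and its valuation takes the value $\alpha_c + la - jb$ on $x^lz^j y_1^{\alpha_1} \cdots y_r^{\alpha_r}$.

For $j \neq 0$ we have $A_jz^j \subseteq Ae_0A$.
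Hence $A/Ae_0A$ is a finitely generated torsion $R_0$-module, annihilated by each monomial of $R$ that involves $z$.
Its support has dimension at most $r$, and so does not contain $\mathfrak{p}$.
It remains to show, for each $0 \leq i < n$, that the product of the entries $\Gamma_{i0}$ and $\Gamma_{0i}$ is not contained in $\mathfrak{p}$.

By symmetry, suppose $(a,b)$ lies on the upper boundary of $P_c$.
Choose $(l,j)$, with $j > 0$, for which $(a,b)$ is the only point of $P_c$ that attains the maximum $h_c(l,j)$.
After scaling $(l,j)$, we have $|jb_e - la_e| > a_e$ for each upper edge $e$ of $P_c$.
By (\ref{exponent}), $\Gamma_{i0}$ and $\Gamma_{0i}$ then contain monomials of degree $(l,j)$ in $x,z$ whose $y_c$-exponents are $h_c(l,j) + \delta$ and $h_c(l,j) - \delta$, for some $\delta \in \Z$.
Their product has valuation zero, which proves the claim.

(vi) By (iv), both $A$ and its summand $M := A\varepsilon$ are reflexive $R$-modules.
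By (v), the map $A \to \End_R(M)$ is an isomorphism at each prime of height at most one.
It is therefore an isomorphism, and so $A$ is an NCCR of $R$ by (iv).
\end{proof}

\begin{Theorem} \label{cayley}
The ring $R(P_1, \ldots, P_r)$ has an NCCR if $P_1, \ldots, P_r$ are separated in some basis of $\Z^2$, or if $P_c = m_cP$ for a lattice polygon $P$.
\end{Theorem}

\begin{proof}
In the second case, choose a basis in which $P$ has no vertical edges.
Then apply Lemma \ref{word} and Proposition \ref{closing}.
\end{proof}

\begin{Example}
Suppose $r = 1$.
There are no mixed crossings, so Lemma \ref{rotate} is never used, and $A$ contains every diagonal matrix unit.
Thus $M$ is a sum of rank one modules, and we recover Broomhead's theorem \cite{Br}.

Now let $P$ be a unimodular triangle.
Theorem \ref{cayley} gives an NCCR of each hypersurface
$$x_1x_2x_3 = y_1^{m_1} \cdots y_r^{m_r}.$$
The case $x_1x_2x_3 = y_1^3y_2$ is the fourfold of \cite[Section 10.1]{SV1}, for which an NCCR was found in \cite{SV2}.
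No sum of rank one modules gives an NCCR of this fourfold.
In general, therefore, the algebra $A$ cannot be replaced by a tiled matrix ring, and Lemma \ref{rotate} cannot be avoided.
\end{Example}

\subsection{Fourfolds}

A three-dimensional lattice polytope $\Delta$ has \textit{width one} if it lies between two consecutive lattice planes.
Equivalently, $\Delta$ is the Cayley sum of its two faces $P_1,P_2$ in these planes, and then $R_{\Delta} \cong R(P_1,P_2)$.
A lattice polytope is \textit{empty} if its only lattice points are its vertices, and $R_{\Delta}$ is terminal if and only if $\Delta$ is empty.
We will use two results on three-dimensional lattice polytopes.
\begin{itemize}
 \item Every empty one has width one (Howe; see \cite[Theorem 1.3]{Sc}).
 \item For each $N$, only finitely many with $N$ lattice points have width greater than one, up to unimodular equivalence \cite[Corollary 5.1]{BS}.
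\end{itemize}

\begin{Lemma} \label{farey}
Let $P_1,P_2$ be lattice polygons.
For all but finitely many $g \in \operatorname{GL}_2(\Z)$, the polygons $P_1, gP_2$ are separated in some basis of $\Z^2$.
\end{Lemma}

\begin{proof}
Consider the Farey tessellation.
Its vertices are the rational directions in the plane, and two of them are joined by an edge if their primitive vectors form a basis of $\Z^2$.
Its dual graph is a trivalent tree, on which $\operatorname{GL}_2(\Z)$ acts with finite vertex stabilizers.
For $i = 1,2$, choose a finite subtree $U_i$ whose triangles have all the edge directions of $P_i$ among their vertices.

For all but finitely many $g$, the distance $d$ from $U_1$ to $gU_2$ is at least $4$.
The shortest path between them crosses $d$ Farey edges, each of which has the triangles of $U_1$ on one side and those of $gU_2$ on the other.
These edges have $d+1 \geq 5$ distinct endpoints.
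Only the two endpoints of the first edge can be vertices of triangles in $U_1$, and only the two endpoints of the last can be vertices of triangles in $gU_2$.
So one of the $d$ edges has an endpoint that is not an edge direction of $P_1$ or $gP_2$.

Take this endpoint to be vertical, and the other endpoint of the same edge to be horizontal.
After changing a sign if necessary, all edges of $P_1$ have finite slope at most $0$, and all edges of $gP_2$ have finite slope at least $0$.
\end{proof}

\begin{Theorem} \label{fourfolds}
Let $\Delta$ range over the three-dimensional lattice polytopes, up to unimodular equivalence.
\begin{enumerate}
 \item If $R_{\Delta}$ is terminal, then it has an NCCR.
 \item For each $N$, the ring $R_{\Delta}$ has an NCCR for all but finitely many $\Delta$ with exactly $N$ lattice points.
\end{enumerate}
\end{Theorem}

\begin{proof}
By the two results above, we may assume in both claims that $\Delta$ is the Cayley sum of some $P_1,P_2$.
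By Theorem \ref{cayley}, it suffices to find a basis in which they are separated.
Note that they are separated if neither has a vertical edge and the lower edges of $P_2$ have integer slopes.

Suppose first that one of them, say $P_2$, is a point or a segment.
Infinitely many choices of vertical direction give $P_2$ an integer slope, or no edges at all.
All but finitely many of these choices avoid the edge directions of $P_1$.
So we may assume that $P_1$ and $P_2$ are both polygons.

(1) Each $P_c$ is empty, and so is a unimodular triangle or a unit parallelogram.
In particular, any two nonparallel edge vectors of $P_c$ have determinant $\pm 1$.

Suppose $P_2$ is a parallelogram with edge vectors $u,v$.
If $u+v$ or $u-v$ is taken to be vertical, then all edges of $P_2$ have integer slopes.
Suppose $P_2$ is a triangle with edge vectors $u,v,v'$, where $u+v+v' = 0$.
If $u-v$ is taken to be vertical, then $u$ and $v$ have horizontal length one, and $v'$ has horizontal length two.
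With the appropriate orientation, $u$ and $v$ are the lower edges, and they have integer slopes.
The same holds for $v - v'$, with lower edges $v$ and $v'$.

In either case we have two candidates for the vertical direction, and their determinant is $\pm 2$ or $\pm 3$.
They cannot both be edge directions of $P_1$.
Therefore one of them makes $P_1,P_2$ separated.

(2) A polygon with at most $N$ lattice points has bounded area by Pick's theorem, and so there are only finitely many such polygons up to unimodular equivalence.
Hence $\Delta$ is the Cayley sum of $P_1$ and $gP_2$, where the pair $P_1,P_2$ belongs to a finite list and $g \in \operatorname{GL}_2(\Z)$.
The claim follows from Lemma \ref{farey}.
\end{proof}

\begin{Remark} \label{limits}
For Cayley sums of polygons without vertical edges, the hypotheses of Theorem \ref{cayley} are used only in Lemma \ref{word}, to place the upper and lower diagrams on the same word.
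We do not know how to proceed when there is no such word.
In dimension four, the polytopes not treated here have width greater than one, or are Cayley sums of two polygons that cannot be separated.
There are finitely many of them for each number of lattice points, and our argument does not decide the conjecture for them.
\end{Remark}

\end{document}
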